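\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Id}{\mathrm{Id}}
\begin{document}

\title{On the Distribution of the SCAD, MCP, and Hard-Thresholding Estimators under Non-Orthogonal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the `moving parameter' limit distributions of consistently tuned penalized least-squares estimators in regression with $k$ correlated regressors. The penalties include SCAD, MCP, hard-thresholding, and the LASSO, and the criterion need not be convex. The distribution splits into clusters of width $n^{-1/2}$, and a polyhedral partition of the score decides among them. For almost every limiting Gram matrix there are at most $k+1$ clusters, whatever the parameter sequence, and this bound is attained. For the same matrices we give a necessary and sufficient condition for a probability measure to be a limit under scaling by the uniform convergence rate. We also locate the degree of collinearity at which the distribution under this scaling ceases to be uniformly estimable in the weak topology. The results extend those of P\"otscher and Leeb (2009) for orthogonal regressors.
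\end{abstract}

\section{Introduction}

Nonconvex penalties such as the SCAD of Fan and Li (2001) and the MCP of Zhang (2010) owe much of their popularity to the `oracle' property. P\"otscher and Leeb (2009) showed how little this fixed-parameter property says about the actual distribution. For orthogonal regressors and normal errors they found all accumulation points of the distributions of the SCAD, LASSO, and hard-thresholding estimators along arbitrary parameter sequences. Under consistent tuning the uniform convergence rate is given by the tuning parameter $\eta_n$. The limit of each coordinate of $\eta_n^{-1}(\hat\theta-\theta_n)$ consists of at most two pointmasses, and of only one for SCAD. Their proofs use the closed forms that orthogonality provides.

P\"otscher and Schneider (2010, 2011) added confidence intervals, unknown variance, and growing dimension, for estimators that act coordinate by coordinate. For general designs the theory has been developed for convex criteria. Knight and Fu (2000) and Ewald and Schneider (2018, 2020) treat the LASSO, and Amann and Schneider (2023) treat the adaptive LASSO. Leeb and P\"otscher (2005) analyze a pre-test estimator with two correlated regressors. Xu and Lee (forthcoming) study selection and convergence properties of nonconvex penalized estimators under local asymptotics in high dimensions. We know of no description of all limit distributions when the design is non-orthogonal and the penalized criterion is nonconvex. The obstacle is that the population criterion may then have several global minimizers. These may merge at any speed as $n$ grows, and they may sit at points where the penalty is not twice differentiable.

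The present paper gives such a description. We show that the estimator concentrates within $O(n^{-1/2})$ of finitely many nonrandom centers, and we obtain the joint limit of the selected center and the fluctuation around it (Theorem~\ref{main}). For all limiting Gram matrices outside a closed null set there are at most $k+1$ centers. For these matrices the limits of $\eta_n^{-1}(\hat\theta-\theta_n)$ are \emph{exactly} the probability measures on the vertex sets of certain simplices (Theorem~\ref{generic}). The two pointmasses of P\"otscher and Leeb (2009) thus correspond to $k+1$ in general, and not to the $2^k$ that products of their limits suggest. The bound $k+1$ is sharp (Theorem~\ref{sharp}). Correlation also produces new effects. For SCAD with the usual constant $a=3.7$ and two standardized regressors with correlation $0.7$, the limit under $\eta_n^{-1}$-scaling can be random, and the distance between two clusters can have any order between $n^{-1/2}$ and $\eta_n$.

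The count $k+1$ is reminiscent of Gibbs' phase rule. Its closest mathematical relative known to us is the theorem of Yomdin (1981) that the nearest points on a generically embedded smooth manifold form a simplex; see also Arnal, Cohen-Steiner, and Divol (2023). There the whole embedding is perturbed, whereas our penalty is fixed and nonsmooth. Drusvyatskiy, Ioffe, and Lewis (2016) study minimizers of semialgebraic functions under \emph{generic} linear perturbations. We use semialgebraic tools in the same spirit, but the linear term is our unknown parameter, so all of its values must be covered.

Section~\ref{model} sets out the framework and Section~\ref{rate} treats the uniform convergence rate. The distributional results are in Section~\ref{distr}, their consequences for estimating the distribution are in Section~\ref{imposs}, and Section~\ref{concl} concludes. The appendix contains the deterministic argument behind the bound $k+1$. Results of P\"otscher and Leeb (2009) are numbered as in their arXiv version of March 2009.

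\section{The Model and the Estimators}\label{model}

Let $Y=X\theta+u$, where $X$ is a nonrandom $n\times k$ matrix of rank $k$, the dimension $k$ is fixed, and the law of $u$ does not depend on $\theta\in\R^k$. We assume throughout that
\[
C_n=X'X/n\to C,\qquad W_n=n^{-1/2}X'u\Rightarrow W\sim N(0,\Sigma),
\]
with $C$ and $\Sigma$ positive definite. Here $\Rightarrow$ denotes convergence in distribution. No rate is imposed on $C_n-C$, and the errors need not be normal or independent. We write $P_{n,\theta}$ for the law of $Y$ and $|\cdot|$ for the Euclidean norm.

The penalty $\rho:\R\to[0,\infty)$ is even with $\rho(0)=0$. On $[0,\infty)$ it is nondecreasing, concave, and continuously differentiable, with $\rho'(0+)=1$. It has finitely many \emph{knots}, among them $0$, and is a polynomial of degree at most two on each interval between or beyond them. In particular, it is affine beyond the largest knot. Put $\kappa=\max(-\rho'')$. For $x>0$ the main examples are:
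\begin{enumerate}
\item the LASSO, with $\rho'(x)=1$ and $\kappa=0$;
\item SCAD, with $\rho'(x)=\min\{1,(a-x)_+/(a-1)\}$, $a>2$, and $\kappa=1/(a-1)$;
\item MCP, with $\rho'(x)=(1-x/a)_+$ and $\kappa=1/a$. The choice $a=1$ gives the hard-thresholding penalty of P\"otscher and Leeb (2009).
\end{enumerate}
Given $\eta_n>0$, the estimator $\hat\theta$ is any measurable global minimizer of
\[
|Y-X\theta|^2+2n\eta_n^2\sum_{j=1}^k\rho(\theta_j/\eta_n).
\]
Set $e_n=n^{1/2}\eta_n$. As is customary, we call the tuning conservative if $e_n$ has a finite limit and consistent if $e_n\to\infty$. [The usual further condition $\eta_n\to0$ is not needed below.]

With $p(b)=\sum_j\rho(b_j)$, define
\[
f(b;A,s)=\tfrac12b'Ab-s'b+p(b),\qquad M(A,s)=\operatorname*{argmin}_{b}f(b;A,s).
\]
Then
\begin{equation}\label{repr}
\hat\theta/\eta_n\in M(C_n,\;C_n\theta/\eta_n+W_n/e_n).
\end{equation}
For positive definite $A$ the set $M(A,s)$ is nonempty and compact, the map $M$ has a closed graph, and comparison with $b=0$ gives
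\begin{equation}\label{growth}
|b|\le2|s|/\lambda_{\min}(A)\quad\text{for }b\in M(A,s).
\end{equation}
The function $\psi_A(s)=-\min_bf(b;A,s)$ is continuous in $(A,s)$. It is convex in $s$, and $\psi_A(s)/|s|\to\infty$ as $|s|\to\infty$. By Danskin's formula (Rockafellar and Wets (1998), Theorem 10.31) its subdifferential is
\begin{equation}\label{danskin}
\partial\psi_A(s)=\conv M(A,s).
\end{equation}
In particular, $M(A,s)$ is a singleton for almost every $s$.

\section{The uniform convergence rate of $\hat\theta$}\label{rate}

The largest possible bias is determined by the region in which the empty model can be selected. Let
\[
K(A)=\{z:\ h'Az\le\tfrac12h'Ah+p(h)\text{ for all }h\}=\{z:\ 0\in M(A,Az)\}.
\]
This is a closed, convex, symmetric subset of $A^{-1}[-1,1]^k$. It is a neighborhood of $0$, because $\frac12h'Ah+p(h)\ge c|h|$ for some $c>0$. Let $\hat\theta_{LS}$ be the least-squares estimator.

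\begin{theorem}\label{unif}
For positive definite $A$ we have $\bigcup_z(M(A,Az)-z)=K(A)$. Hence $\hat\theta-\hat\theta_{LS}\in\eta_nK(C_n)$, and $\hat\theta$ is uniformly $\min\{n^{1/2},\eta_n^{-1}\}$-consistent. If $e_n\to\infty$, then
\[
\inf_{\theta}P_{n,\theta}\big(\eta_n^{-1}(\hat\theta-\theta)\in B\big)
\]
tends to $1$ for every open $B$ that contains $K(C)$, and to $0$ for every closed $B$ that does not.
\end{theorem}

\begin{proof}
The function $p$ is subadditive. For $b\in M(A,Az)$ and any $h$, therefore,
\[
0\le f(b+h;A,Az)-f(b;A,Az)\le\tfrac12h'Ah-h'A(z-b)+p(h).
\]
Thus $z-b\in K(A)=-K(A)$. Conversely, $z\in K(A)$ gives $-z\in M(A,Az)-z$. This proves the identity. The next two claims follow from (\ref{repr}) and $\hat\theta_{LS}-\theta=n^{-1/2}C_n^{-1}W_n$.

Let $0<\varepsilon<1$. Since $p\ge0$ and eventually $(1-\varepsilon)C\le C_n\le(1+\varepsilon)C$, we have for large $n$
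\[
(1-\varepsilon)CK(C)\subset C_nK(C_n)\subset(1+\varepsilon)CK(C).
\]
The second inclusion gives the claim for open $B$. If $B$ is closed and does not contain $K(C)$, choose an interior point $x$ of $K(C)$ outside $B$, and put $\theta_n=-\eta_nx$. By the first inclusion, $-C_nx+W_n/e_n$ is an interior point of $C_nK(C_n)$ with probability tending to one. On this event $0$ is the only minimizer in (\ref{repr}), so $\eta_n^{-1}(\hat\theta-\theta_n)=x$.
\end{proof}

For the LASSO, $K(C)=C^{-1}[-1,1]^k$ is the set used by Ewald and Schneider (2018). The zero-one form of the statement follows Amann and Schneider (2023). Subadditivity is a standard tool for global minimizers under concave penalties; see Zhang and Zhang (2012).

\section{The distribution of $\hat\theta$}\label{distr}

\subsection{Finite-sample distribution}

A \emph{cell} $\sigma$ is a product of $k$ sets, each of which is a knot or a maximal open interval free of knots. Let $S$ index the intervals. Let $D$ be the diagonal matrix carrying the corresponding values of $\rho''$ on $S$ and zeros elsewhere. We call $\sigma$ \emph{admissible} for $A$ if $S=\emptyset$ or $(A+D)_{SS}$ is positive definite. In that case the quadratic that agrees with $f(\cdot;A,s)$ on $\sigma$ has a unique minimizer $T_{\sigma,A}(s)$ on the affine hull of $\sigma$. The map $T_{\sigma,A}$ is affine, and its linear part is $((A+D)_{SS})^{-1}$ padded with zeros.

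\begin{lemma}\label{cells}
Every extreme point of $\conv M(A,s)$ equals $T_{\sigma,A}(s)$ for some admissible cell $\sigma$.
\end{lemma}

\begin{proof}
An extreme point $b$ lies in $M(A,s)$. Let $\sigma$ be the cell containing it. Since $b$ minimizes a quadratic on the relatively open set $\sigma$, the matrix $(A+D)_{SS}$ is positive semidefinite. A null vector would give a segment in $M(A,s)$ with midpoint $b$, which is impossible.
\end{proof}

With nonsingular normal errors, $\hat\theta/\eta_n$ is thus almost surely the best of finitely many affine functions of $W_n$. Its law is a finite mixture of affine images of truncated normal laws. We shall need these affine maps not to become arbitrarily steep:
\begin{quote}
(R) The matrices $((C_n+D)_{SS})^{-1}$ are bounded, uniformly over $n$ and over the cells admissible for $C_n$.
\end{quote}
Condition (R) holds if $C_n=C$ for all $n$. It also holds if all matrices $(C+D)_{SS}$ are nonsingular. The latter is always so for the LASSO. For SCAD and MCP with any given $C$ it is so for all but finitely many $a$, because the determinants are polynomials in $\kappa$ that do not vanish at $0$. Finally, (R) holds for hard-thresholding whenever the $C_n$ have unit diagonal, since admissibility then forces $D=0$.

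\subsection{Asymptotic distributions}

\subsubsection{Conservative case}

This case needs only the argument of Knight and Fu (2000), and we record it for comparison. Let $e_n\to e<\infty$ and $\nu_n=n^{1/2}\theta_n\to\nu\in[-\infty,\infty]^k$. The vector $n^{1/2}(\hat\theta-\theta_n)$ minimizes
\[
\tfrac12v'C_nv-W_n'v+\sum_je_n^2\{\rho((\nu_{nj}+v_j)/e_n)-\rho(\nu_{nj}/e_n)\}.
\]
The $j$th summand is $e_n$-Lipschitz and converges locally uniformly to a function $\pi_j$. For $e>0$ and finite $\nu_j$ this limit is found by substituting $e$ and $\nu_j$. It is $e\rho'(\pm\infty)v_j$ for $\nu_j=\pm\infty$, and $0$ for $e=0$. The minimizers are tight, and the limiting criterion has an almost surely unique minimizer, as after (\ref{danskin}). Hence $n^{1/2}(\hat\theta-\theta_n)$ converges in distribution to the minimizer of $\frac12v'Cv-W'v+\sum_j\pi_j(v_j)$.

\subsubsection{Consistent case}

Here no single nonrandom centering need make the estimator tight at scale $n^{-1/2}$. We call $\pi:\R\to(-\infty,\infty]$ a \emph{limit penalty} if it is of one of two kinds. It is either continuously differentiable with at most two quadratic pieces, or it is quadratic on a closed half-line or at a single point and $+\infty$ elsewhere. [Quadratic includes affine.] Given $\theta_n$, write $s_n=C_n\theta_n/\eta_n$ and let $f_n=f(\cdot;C_n,s_n)$ be the population criterion.

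\begin{theorem}\label{main}
Suppose $e_n\to\infty$ and (R) holds. Let $\theta_n\in\R^k$ be arbitrary. Every subsequence has a further subsequence along which there are $m\ge1$ nonrandom sequences $c_n^1,\dots,c_n^m$, with $e_n|c_n^i-c_n^l|\to\infty$ for $i\ne l$, such that the following holds.
\begin{enumerate}
\item The limits
\[
d_{il}=\lim\frac{c_n^i-c_n^l}{|c_n^i-c_n^l|},\qquad r_{il}=\lim\frac{e_n\{f_n(c_n^i)-f_n(c_n^l)\}}{|c_n^i-c_n^l|}
\]
exist and are finite. The polyhedra $\Omega_i=\{w:d_{il}'w>r_{il}\text{ for all }l\ne i\}$ are nonempty and disjoint, and they cover $\R^k$ up to a null set.
\item There are limit penalties $\pi_{ij}$ such that, for almost every $w\in\Omega_i$, the function
\[
v\mapsto\tfrac12v'Cv-w'v+\sum_j\pi_{ij}(v_j)
\]
has a unique minimizer $U(w)$.
\item Let $I_n$ be the first index $i$ minimizing $|\hat\theta-\eta_nc_n^i|$, and define $I$ by $W\in\Omega_I$. Under $P_{n,\theta_n}$,
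\[
\big(I_n,\ n^{1/2}(\hat\theta-\eta_nc_n^{I_n})\big)\Rightarrow(I,\ U(W)).
\]
\item The limits $\mu_i=\lim n^{1/2}(\eta_nc_n^i-\theta_n)\in[-\infty,\infty]^k$ and $x_i=\lim(c_n^i-\theta_n/\eta_n)\in K(C)$ exist, and
\[
n^{1/2}(\hat\theta-\theta_n)\Rightarrow\mu_I+U(W)\ \text{ in }[-\infty,\infty]^k,\qquad \eta_n^{-1}(\hat\theta-\theta_n)\Rightarrow x_I.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M_n(w)=M(C_n,s_n+w/e_n)$. We pass to subsequences without relabeling.

\emph{The centers.} We may assume that the admissible cells do not depend on $n$, and that $e_n|T_{\sigma,C_n}(s_n)-T_{\sigma',C_n}(s_n)|$ converges in $[0,\infty]$ for any two of them. Call two cells equivalent if this limit is finite. Go through the equivalence classes one at a time. Suppose that along some subsequence there are bounded $w_n$ and points $c_n\in M_n(w_n)$ within $O(1/e_n)$ of $T_{\sigma,C_n}(s_n)$, for $\sigma$ in the current class. Then pass to that subsequence and retain $(c_n,w_n)$. Otherwise discard the class.

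This produces $c_n^i\in M_n(w_n^i)$, $i=1,\dots,m$, with $e_n|c_n^i-c_n^l|\to\infty$. We may assume that each $w_n^i$ converges. By Lemma~\ref{cells} and (R) we have the following property, which also shows $m\ge1$:
\begin{quote}
($*$) Along any subsequence, let $w_n$ be bounded and let $b_n$ be an extreme point of $\conv M_n(w_n)$. Then for some $i$ the sequence $e_n(b_n-c_n^i)$ is bounded along a further subsequence.
\end{quote}

\emph{The partition.} For $b\in M_n(w)$ and any $\tilde b$ we have
\begin{equation}\label{opt}
e_n\{f_n(b)-f_n(\tilde b)\}\le w'(b-\tilde b).
\end{equation}
Applying this to $c_n^i$ and $c_n^l$ in both orders shows that the quotients defining $r_{il}$ are bounded. So we may assume that the limits in part 1 exist. Since $d_{li}=-d_{il}$ and $r_{li}=-r_{il}$, the $\Omega_i$ are disjoint.

Let $w_n\to w$ and $b_n\in M_n(w_n)$, and suppose $e_n(b_n-c_n^i)$ is bounded along a subsequence. Adding (\ref{opt}) for the pairs $(c_n^i,b_n)$ and $(b_n,c_n^l)$ gives
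\[
e_n\{f_n(c_n^i)-f_n(c_n^l)\}\le w_n'(c_n^i-c_n^l)+(w_n-w_n^i)'(b_n-c_n^i).
\]
The last term is $O(1/e_n)=o(|c_n^i-c_n^l|)$. Hence $d_{il}'w\ge r_{il}$ for all $l\ne i$. Together with ($*$), this shows that every $w$ off the hyperplanes $d_{il}'w=r_{il}$ lies in some $\Omega_i$. It also shows that if $w\in\Omega_i$, then $i$ is the only index that can occur in ($*$). The distance from $c_n^i$ attains its maximum over $\conv M_n(w_n)$ at an extreme point. Consequently,
\begin{equation}\label{tight}
\sup_{b\in M_n(w_n)}e_n|b-c_n^i|=O(1)\quad\text{whenever }w_n\to w\in\Omega_i.
\end{equation}

\emph{The local limit.} We use epi-convergence, as in Geyer (1994). Fix $i$, write $c_n=c_n^i$, and put $\gamma_n=s_n+w_n^i/e_n-C_nc_n$. The first-order conditions say that $\gamma_{nj}=\rho'(c_{nj})$ if $c_{nj}\ne0$, and $|\gamma_{nj}|\le1$ otherwise. The set $e_n(M_n(w)-c_n)$ consists of the minimizers of $V_n(v)-w'v$, where
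\begin{align*}
V_n(v)&=\tfrac12v'C_nv+\sum_j\{\chi_{nj}(v_j)+w_{nj}^iv_j\},\\
\chi_{nj}(x)&=e_n^2\{\rho(c_{nj}+x/e_n)-\rho(c_{nj})\}-e_n\gamma_{nj}x.
\end{align*}
We may assume that $e_n(t-c_{nj})$ converges in $[-\infty,\infty]$ for every knot $t$. For each $j$ at most one of these limits is finite.

Suppose first that $e_n|c_{nj}|\to\infty$. On any bounded interval, $\chi_{nj}$ is then eventually continuously differentiable, with $\chi_{nj}(0)=\chi_{nj}'(0)=0$ and $\chi_{nj}''(x)=\rho''(c_{nj}+x/e_n)$ almost everywhere. It therefore converges locally uniformly to a limit penalty $\chi_j$ of the first kind.

Suppose next that $e_nc_{nj}\to-\tau\in\R$. Near $0$ we have $\rho(x)=|x|-\kappa_0x^2/2$ for some $\kappa_0\ge0$. On bounded intervals we thus eventually have
\[
\chi_{nj}(x)=e_n(|y|-g_ny)-\kappa_0x^2/2,\qquad y=x+e_nc_{nj}.
\]
Here $g_n$ is the sign of $c_{nj}$ if $c_{nj}\ne0$, and $g_n=\gamma_{nj}$ otherwise. We may assume that $e_n(1\mp g_n)\to\alpha_\pm\in[0,\infty]$. At least one of these two limits is infinite. With the convention $\infty\cdot0=0$, the function
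\[
\chi_j(x)=\alpha_+(x-\tau)_++\alpha_-(\tau-x)_+-\kappa_0x^2/2
\]
is a limit penalty of the second kind. We have $\liminf\chi_{nj}(x_n)\ge\chi_j(x)$ whenever $x_n\to x$. For the choice $x_n=x-\tau-e_nc_{nj}$ we have $\chi_{nj}(x_n)\to\chi_j(x)$.

Set $\pi_{ij}(x)=\chi_j(x)+x\lim w_{nj}^i$ and $V(v)=\frac12v'Cv+\sum_j\pi_{ij}(v_j)$. We have shown that $\liminf V_n(v_n)\ge V(v)$ for all $v_n\to v$, and that $V_n(v_n)\to V(v)$ for some $v_n\to v$. So if $w_n\to w$, every accumulation point of minimizers of $V_n(v)-w_n'v$ minimizes $V(v)-w'v$. By (\ref{tight}) such a point exists when $w\in\Omega_i$. The convex function $V^*(w)=\sup_v\{w'v-V(v)\}$ is therefore finite on the open set $\Omega_i$, and hence differentiable almost everywhere on it. Every minimizer of $V(v)-w'v$ is a subgradient of $V^*$ at $w$. This proves part 2, and it shows that
\begin{equation}\label{pointwise}
\sup_{b\in M_n(w_n)}|e_n(b-c_n^i)-U(w)|\to0
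\end{equation}
for almost every $w\in\Omega_i$ and all $w_n\to w$.

\emph{Conclusion.} Delete the indices with $\Omega_i=\emptyset$, along with the inequalities that involve them. The remaining polyhedra can only grow and they stay disjoint, so they change by null sets. Part 3 follows from (\ref{repr}), (\ref{pointwise}), and an almost sure representation of $W_n\Rightarrow W$. By Theorem~\ref{unif} and its proof, $c_n^i-\theta_n/\eta_n$ is bounded and accumulates only in $K(C)$. One more subsequence gives part 4.
\end{proof}

Theorem~\ref{main} covers every accumulation point along every parameter sequence. To connect it with Theorem 9 of P\"otscher and Leeb (2009), take $k=1$, $C_n=1$, hard-thresholding, and $n^{1/2}(\eta_n-\theta_n)\to r\in\R$. One may then take the centers $\eta_nc_n^i$ to be $0$ and $\theta_n$. The polyhedra are $(-\infty,r)$ and $(r,\infty)$, and $U(w)$ equals $0$ on the first and $w$ on the second.

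Two questions remain. The proof bounds $m$ only by the number of cells, which is $11^k$ for SCAD. It also leaves open which weights $\Pr(W\in\Omega_i)$ can occur. We first show that the mean of the limit can be prescribed.

\begin{lemma}\label{mean}
Suppose $e_n\to\infty$ and (R) holds. Let $z\in\R^k$ and $x\in\conv M(C,Cz)$. There are $\theta_n$ with $\theta_n/\eta_n\to z$ such that every weak accumulation point of the laws of $\hat\theta/\eta_n$ under $P_{n,\theta_n}$ is carried by $M(C,Cz)$ and has mean $x$.
\end{lemma}

\begin{proof}
Put $s=Cz$ and $\Psi_n(t)=E\psi_{C_n}(t+W/e_n)$. By (\ref{growth}) and dominated convergence, the convex function $\Psi_n$ has gradient $E\nabla\psi_{C_n}(t+W/e_n)$ and converges pointwise to $\psi_C$. We use a proximal regularization: let $s_n$ minimize
\[
\Psi_n(t)-x't+\tfrac12|t-s|^2.
\]
By (\ref{danskin}), the pointwise limit of these convex functions has the unique minimizer $s$. Hence $s_n\to s$, and the first-order condition gives
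\[
E\nabla\psi_{C_n}(s_n+W/e_n)=x+s-s_n\to x.
\]
Let $\theta_n=\eta_nC_n^{-1}s_n$ and take any subsequence as in the proof of Theorem~\ref{main}. Then $c_n^i\to z+x_i\in M(C,s)$, and $\hat\theta/\eta_n\Rightarrow z+x_I$. By (\ref{danskin}) and (\ref{pointwise}), $\nabla\psi_{C_n}(s_n+W/e_n)\to z+x_I$ almost surely. Dominated convergence yields $E(z+x_I)=x$.
\end{proof}

Let $G_{n,\theta}$ be the law of $\eta_n^{-1}(\hat\theta-\theta)$ under $P_{n,\theta}$. Let $\mathcal G$ be the set of all weak accumulation points of $G_{n,\theta_n}$, taken over all sequences $\theta_n$.

\begin{theorem}\label{generic}
There is a closed Lebesgue null set $\mathcal N$ of symmetric $k\times k$ matrices, depending only on $\rho$ and $k$, with the following property. If $C\notin\mathcal N$ and $e_n\to\infty$, then (R) holds, and:
\begin{enumerate}
\item In Theorem~\ref{main} we have $m\le k+1$ for every sequence $\theta_n$.
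\item Each set $M(C,Cz)$ is affinely independent, and
\[
\mathcal G=\bigcup_{z\in\R^k}\{\text{probability measures on }M(C,Cz)-z\}.
\]
Each probability measure on $M(C,Cz)-z$ is the limit of the full sequence $G_{n,\theta_n}$ for some $\theta_n$ with $\theta_n/\eta_n\to z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the set given by Proposition~\ref{count} in the appendix for $\pi_1=\dots=\pi_k=\rho$. Outside $\mathcal N$ all $(C+D)_{SS}$ are nonsingular, so (R) holds. Lemma~\ref{simplex} gives the affine independence.

We reduce to the case where $\zeta_n=\theta_n/\eta_n$ is bounded. Let $t$ be the largest knot, and let $R$ bound the norm on all the sets $K(C_n)$. By Theorem~\ref{unif}, $M(C_n,C_nz)-z$ is the set of minimizers of $\frac12h'C_nh+p(z+h)-p(z)$ over $|h|\le R$. If $|z_j|>t+R$, this function depends on $z_j$ only through its sign. Truncating the coordinates of $\zeta_n$ at $\pm(t+R+1)$ therefore leaves $M_n(w_n)-\zeta_n$ unchanged, for bounded $w_n$ and large $n$. It shifts all the $c_n^i$ by the same vector and does not affect the $x_i$.

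So we may assume $\zeta_n\to z\in\R^k$. The points $c_n^i\in M(C_n,s_n+w_n^i/e_n)$ are then bounded, and Proposition~\ref{count} with $\delta_n=1/e_n$ gives $m\le k+1$. Moreover $x_i\in M(C,Cz)-z$, which proves the inclusion `$\subset$' in part 2. A probability measure on an affinely independent set is determined by its mean, and the laws $G_{n,\theta_n}$ are tight. Lemma~\ref{mean} therefore gives the last assertion, and with it the inclusion `$\supset$'.
\end{proof}

The exceptional set concerns the design only; no parameter sequence is excluded. For $C\notin\mathcal N$, the set $\mathcal G$ does not depend on $\Sigma$, on the tuning sequence, or on the way $C_n$ approaches $C$. The next result says when several clusters occur. It also shows that neither the bound $k+1$ can be lowered nor the exceptional set be dropped.

\begin{theorem}\label{sharp}
Suppose $e_n\to\infty$.
\begin{enumerate}
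\item If $\lambda_{\min}(C)>\kappa$, then (R) holds and $m=1$ for every sequence $\theta_n$.
\item If $\lambda_{\min}(C)<\kappa$ and (R) holds, there are $\theta_n=O(\eta_n)$ such that every accumulation point of $G_{n,\theta_n}$ has at least two atoms.
\item Let $0<c<\kappa$, with $c$ different from all values of $-\rho''$. For every $C\notin\mathcal N$ in some neighborhood of $c\,\Id$, the set $\mathcal G$ contains a law with exactly $k+1$ atoms. If $C_n=c\,\Id$ for all $n$, it contains a law with $2^k$ atoms.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\rho(x)+\kappa x^2/2$ is convex. In part 1, $f(\cdot;C_n,s)$ is therefore strongly convex for large $n$, with modulus bounded away from zero. Thus (R) holds, and $M(C_n,\cdot)$ is single-valued and Lipschitz, uniformly in large $n$. This excludes $e_n|c_n^i-c_n^l|\to\infty$.

In part 2, $f(\cdot;C,0)$ has Hessian $C-\kappa\,\Id$ on an open cell, so it is not convex. Hence there is a point $x$ at which it has no supporting affine function, which means that $x$ belongs to no set $M(C,s)$. Let $s$ minimize $\psi_C(s)-x's$. By (\ref{danskin}), $x\in\conv M(C,s)\setminus M(C,s)$. A law on $M(C,s)$ with mean $x$ is not a pointmass, so Lemma~\ref{mean} and Theorem~\ref{main} give the claim.

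For part 3, the preceding argument in dimension one yields $s_0$ such that $M(c,s_0)$ has at least two points. This set is finite because $c+\rho''$ never vanishes. Let $s=(s_0,\dots,s_0)'$ and $M_0=M(c\,\Id,s)=M(c,s_0)^k$. Since $\conv M_0$ has interior points, it contains a point $x$ that is not in the convex hull of any $k$ points of $M_0$. Let $s_A$ minimize $\psi_A(t)-x't+\frac12|t-s|^2$. As in Lemma~\ref{mean}, $s_A\to s$ when $A\to c\,\Id$, and
\[
x+s-s_A\in\conv M(A,s_A).
\]
If $M(A,s_A)$ had at most $k$ points along a sequence $A\to c\,\Id$, then $x$ would lie in the convex hull of $k$ points of $M_0$. So it has at least $k+1$ points for all $A$ near $c\,\Id$, and Theorem~\ref{generic} applies.

Finally let $C_n=c\,\Id$ and $\theta_n=\eta_ns/c$. The coordinates decouple, and $M(c,\cdot)$ is monotone with a closed graph. Hence $\hat\theta/\eta_n$ converges in distribution to the vector whose $j$th entry is $\max M(c,s_0)$ if $W_j>0$ and $\min M(c,s_0)$ if $W_j<0$. All $2^k$ sign patterns have positive probability.
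\end{proof}

The comparison of $\lambda_{\min}(C)$ with $\kappa$ is the familiar convexity condition; cf.\ Zhang (2010). SCAD with $C=\Id$ falls under part 1, which explains the single pointmass in Theorem 19 of P\"otscher and Leeb (2009). With $a=3.7$ and two standardized regressors, $\lambda_{\min}(C)<\kappa$ as soon as the absolute correlation exceeds $17/27\approx0.63$.

\begin{remark}[Intermediate scales]
Clusters can be too close to be distinguished under $\eta_n^{-1}$-scaling, so part 1 of Theorem~\ref{generic} says more than that the laws in $\mathcal G$ have at most $k+1$ atoms. Consider SCAD with $k=2$. Let $C_n=C$ have unit diagonal and off-diagonal entry $q$, where $1-\kappa<q<(1-\kappa)^{1/2}$; for example, $a=3.7$ and $q=0.7$. Put $\iota=(1,1)'$ and $s=C\iota+\iota+t$. Then
\[
f(\iota+y;C,s)-f(\iota;C,s)\ge Q(y)-t'y,\qquad Q(y)=\tfrac12y'Cy-\tfrac\kappa2\sum_j(y_j)_+^2,
\]
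with equality for $|y|\le1$. The homogeneous function $Q$ is positive off the origin. So for small $t$ the set $M(C,s)-\iota$ consists of the minimizers of $Q(y)-t'y$.

Let $H_j$ be $C$ with its $j$th diagonal entry lowered by $\kappa$, and let the direction of $t$ be close to that of $\iota$. Solving the first-order condition in each quadrant gives three stationary points. One is a saddle in the positive quadrant, and the others are $H_1^{-1}t$ and $H_2^{-1}t$. Since
\[
t'H_1^{-1}t-t'H_2^{-1}t=\kappa(t_1^2-t_2^2)/(1-\kappa-q^2),
\]
the minimizer is $H_1^{-1}t$ if $t_1>t_2$ and $H_2^{-1}t$ if $t_1<t_2$.

Now take $\theta_n=\eta_n\{\iota+(1+\varepsilon_n)C^{-1}\iota\}$ with $\varepsilon_n\to0$ and $e_n\varepsilon_n\to\infty$, so that $t=\varepsilon_n\iota+W_n/e_n$. We obtain $m=2$, $c_n^j=\iota+\varepsilon_nH_j^{-1}\iota$, $\Omega_1=\{w_1>w_2\}$, and $U(w)=H_j^{-1}w$ on $\Omega_j$. The two clusters are equally likely, and their distance is of order $\varepsilon_n\eta_n$. Both regressors are selected in both clusters.
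\end{remark}

\begin{remark}
Condition (R) cannot be omitted from Theorem~\ref{main}. Take $k=1$, the hard-thresholding penalty, $C_n=1+1/e_n$, and $\theta_n=\eta_n/C_n$. The criterion is strictly convex, and its first-order condition gives $\hat\theta/\eta_n\Rightarrow\min\{1,W_+\}$. This limit has an absolutely continuous part.
\end{remark}

\section{An impossibility result for estimating the distribution of $\hat\theta$}\label{imposs}

Theorem 20 of P\"otscher and Leeb (2009) shows that the cdf of $G_{n,\theta}$ at a fixed point of $[-1,1]$ cannot be estimated uniformly: the worst-case probability of error is at least $1/2$. That proof moves an atom across the point in question. It leaves open whether $G_{n,\theta}$ can be estimated in the Prokhorov metric $d_P$, which forgives small errors of location. The answer changes at the threshold of Theorem~\ref{sharp}. Our lower bound uses the method of nearly indistinguishable parameters from Leeb and P\"otscher (2006), applied to many parameters at once.

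\begin{theorem}\label{est}
Suppose $u\sim N(0,\Id)$ and $e_n\to\infty$.
\begin{enumerate}
\item If $\lambda_{\min}(C)>\kappa$, then the pointmass $\hat G_n$ at $\eta_n^{-1}(\hat\theta-\hat\theta_{LS})$ satisfies $\sup_\theta P_{n,\theta}(d_P(\hat G_n,G_{n,\theta})>\varepsilon)\to0$ for every $\varepsilon>0$.
\item If $\lambda_{\min}(C)<\kappa$ and (R) holds, then for some $L<\infty$
\[
\lim_{\varepsilon\downarrow0}\ \liminf_{n\to\infty}\ \inf_{\hat G_n}\ \sup_{|\theta|\le L\eta_n}P_{n,\theta}\big(d_P(\hat G_n,G_{n,\theta})>\varepsilon\big)=1,
\]
the infimum being over all estimators.
\end{enumerate}
\end{theorem}

\begin{proof}
In part 1, $M(C_n,\cdot)$ is uniformly Lipschitz for large $n$. Both $\eta_n^{-1}(\hat\theta-\theta)$ and $\eta_n^{-1}(\hat\theta-\hat\theta_{LS})$ are therefore within a constant multiple of $|W_n|/e_n$ of the nonrandom point $M(C_n,C_n\theta/\eta_n)-\theta/\eta_n$. The constant does not depend on $\theta$, and the claim follows.

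For part 2, take $\theta_n$ from part 2 of Theorem~\ref{sharp} and $L>\sup_n|\theta_n|/\eta_n$. Suppose the claim fails. Then there are $\alpha>0$, a subsequence, numbers $\varepsilon_n\to0$, and estimators $\hat G_n$ such that
\[
P_{n,\theta}(d_P(\hat G_n,G_{n,\theta})\le\varepsilon_n)\ge\alpha\quad\text{for all }|\theta|\le L\eta_n.
\]
Pass to a further subsequence as in Theorem~\ref{main}. Replacing $\theta_n$ by $\theta_n(h)=\theta_n+n^{-1/2}C_n^{-1}h$ amounts to replacing $W_n$ by $W_n+h$ in (\ref{repr}). By (\ref{pointwise}), $G_{n,\theta_n(h)}$ converges weakly to
\[
G_h=\sum_i\Pr(W+h\in\Omega_i)\,\delta_{x_i}.
\]
The function $h\mapsto G_h(\{x_1\})$ is real analytic. It is not constant, because $0<G_0(\{x_1\})<1$ and the normal location family is complete. So it takes infinitely many values in every neighborhood of $0$.

Choose $N>2/\alpha$ and $h_1,\dots,h_N$ such that the $G_{h_l}$ are distinct and $(h_l'C^{-1}h_l)^{1/2}<\alpha/2$. For large $n$ the events $\{d_P(\hat G_n,G_{n,\theta_n(h_l)})\le\varepsilon_n\}$ are disjoint. The total variation distance between $P_{n,\theta_n(h_l)}$ and $P_{n,\theta_n}$ is at most $(h_l'C_n^{-1}h_l)^{1/2}$. Each of the $N$ events thus eventually has $P_{n,\theta_n}$-probability at least $\alpha/2$, a contradiction.
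\end{proof}

\section{Conclusion}\label{concl}

We have extended the `moving parameter' theory for SCAD and related estimators to correlated regressors and nonconvex criteria. Under consistent tuning and condition (R), the distribution is asymptotically a finite mixture of clusters of width $n^{-1/2}$, with weights given by normal probabilities of polyhedra. For almost every design there are at most $k+1$ clusters, and the set of limits at the uniform rate has been identified exactly. The position of the smallest eigenvalue of the Gram matrix relative to the concavity of the penalty decides whether more than one cluster can occur, and whether the distribution at that rate can be estimated uniformly. We have not treated the borderline $\lambda_{\min}(C)=\kappa$ in these last two statements.

Our results concern global minimizers in fixed dimension. Also, matrices with unit diagonal form a null set, so Theorem~\ref{generic} does not guarantee the bound $k+1$ for exactly standardized regressors. Theorems~\ref{unif}, \ref{main}, and \ref{est}, and the first two parts of Theorem~\ref{sharp}, involve no genericity assumption and do apply to such regressors.

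\appendix
\section{Appendix}

The bound $k+1$ is proved by an induction that requires a larger class of penalties. Let $\mathcal P$ consist of the functions $\pi:\R\to(-\infty,\infty]$ with the following properties. The set $\{\pi<\infty\}$ is a closed interval with nonempty interior, and $\pi$ is continuous on it. There is a specified finite set of knots, containing the finite endpoints of this interval, off which $\pi$ is piecewise a polynomial of degree at most two. At each knot $\pi'(x-)\le\pi'(x+)$, where $\pi'(x-)=-\infty$ at a left endpoint and $\pi'(x+)=\infty$ at a right endpoint. Clearly $\rho\in\mathcal P$.

For $\pi_1,\dots,\pi_d\in\mathcal P$, define $f$ and $M$ as before, with $p(b)=\sum_j\pi_j(b_j)$. Now $A$ is any symmetric $d\times d$ matrix, and $M(A,s)$ may be empty. If $b\in M(A,s)$ and $\gamma=s-Ab$, then $\pi_j'(b_j-)\le\gamma_j\le\pi_j'(b_j+)$. This divides the coordinates into three sets:
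\begin{align*}
S(b)&=\{j:\ b_j\text{ is not a knot}\},\\
Z(b)&=\{j:\ b_j\text{ is a knot and }\pi_j'(b_j-)<\gamma_j<\pi_j'(b_j+)\},\\
J(b)&=\{j:\ b_j\text{ is a knot and }\gamma_j\in\{\pi_j'(b_j-),\pi_j'(b_j+)\}\}.
\end{align*}
Let $D$ be diagonal, with entries $\pi_j''(b_j)$ for $j\in S=S(b)$ and zero otherwise. Only finitely many pairs $(S,D)$ are possible. The set $\mathcal S$ of matrices $A$ for which some $(A+D)_{SS}$ is singular is therefore closed and null.

We use three standard facts about semialgebraic sets; see van den Dries (1998), Chapters 2--4, 6, and 7.
\begin{enumerate}
\item[(a)] A set defined from semialgebraic sets by Boolean operations and real quantifiers is semialgebraic.
\item[(b)] A semialgebraic set with empty interior has a closure of Lebesgue measure zero.
\item[(c)] A semialgebraic set-valued map with nonempty values on a nonempty open set has a continuously differentiable selection on some open ball.
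\end{enumerate}

\begin{lemma}\label{simplex}
There is a closed null set $\mathcal N_0\supset\mathcal S$ such that, for all $A\notin\mathcal N_0$ and all $s\in\R^d$, the set $M(A,s)$ is affinely independent and
\[
\sum_{b\in M(A,s)}(1+\#J(b))\le d+1.
\]
\end{lemma}

\begin{proof}
If the conclusion fails for $A$, there are $s$ and distinct points $b^1,\dots,b^m\in M(A,s)$, with $m\le d+2$, that are affinely dependent or satisfy $\sum_i(1+\#J(b^i))>d+1$. Record the \emph{pattern} of such a configuration. It consists of $m$, the knot or interval containing each $b_j^i$, the sets $J(b^i)$, and the values $\gamma_j^i$ for $j\in J(b^i)$. There are finitely many patterns. By (a), the matrices $A\notin\mathcal S$ that admit a violating configuration with a given pattern form a semialgebraic set. By (b), it suffices to show that this set has empty interior.

Suppose it does not. By (c), we can choose such a configuration $s(A),b^1(A),\dots,b^m(A)$ as a continuously differentiable function of $A$ on a ball. The common value $v(A)=f(b^i(A);A,s(A))$ is continuously differentiable too. Fix $A$ in the ball. Let a dot denote the derivative in the direction of a symmetric matrix $H$, and define the polynomial
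\[
q_H(x)=\tfrac12x'Hx-\dot s'x-\dot v.
\]

Fix $i$, and let $S,Z,J,D,\gamma$ belong to $b=b^i$. Since the pattern is constant,
\begin{equation}\label{dots}
\dot b_{Z\cup J}=0,\qquad\dot\gamma_J=0,\qquad\dot\gamma_S=(D\dot b)_S.
\end{equation}
The partial derivatives of $f$ in the coordinates $S$ vanish at $b$. The chain rule thus gives $\dot v=\frac12b'Hb-\dot s'b$, that is, $q_H(b)=0$. Differentiating $\gamma=s-Ab$ gives
\[
\nabla q_H(b)=Hb-\dot s=-(A\dot b+\dot\gamma).
\]
Consider the subspace
\[
L_i=\{h\in\R^d:\ h_Z=0,\ ((A+D)h)_S=0\}.
\]
It has dimension $\#J$ because $A\notin\mathcal S$. For $h\in L_i$, (\ref{dots}) yields
\[
h'(A\dot b+\dot\gamma)=h'(A+D)\dot b=((A+D)h)_S'\,\dot b_S=0.
\]
So $q_H$ vanishes at every $b^i$, and so does its derivative along $L_i$.

Let $\Lambda$ map a polynomial $q$ on $\R^d$ to the list of its values $q(b^i)$ and its differentials at $b^i$ restricted to $L_i$. The target space has dimension $\sum_i(1+\#J(b^i))$. The linear map $\Lambda$ is onto, since the values and gradients of a polynomial can be prescribed at distinct points. By the product rule its kernel is an ideal. This ideal contains $q_H$ for every symmetric $H$. Every quadratic monomial is therefore congruent to an affine function modulo the ideal. By induction on the degree, so is every polynomial.

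It follows that $\Lambda$ is still onto when restricted to the $(d+1)$-dimensional space of affine functions. Thus $\sum_i(1+\#J(b^i))\le d+1$. Moreover, affine functions take arbitrary values at $b^1,\dots,b^m$, so these points are affinely independent. This contradicts the choice of the configuration.
\end{proof}

It remains to show that at most $1+\#J(b)$ clusters can merge into the point $b$. Let $A_n\to A$ be symmetric matrices and let $0<\delta_n\to0$. We call bounded sequences $b_n^1,\dots,b_n^m$ a \emph{separated family} if $b_n^i\in M(A_n,s_n^i)$, where the $s_n^i$ converge to a common limit $s$, and
\[
|s_n^i-s_n^l|=O(\delta_n),\qquad|b_n^i-b_n^l|/\delta_n\to\infty\qquad(i\ne l).
\]

\begin{proposition}\label{count}
For any $\pi_1,\dots,\pi_d\in\mathcal P$ there is a closed null set $\mathcal N\supset\mathcal N_0$ such that, if $A\notin\mathcal N$, every separated family has at most $d+1$ members.
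\end{proposition}

\begin{proof}
We prove the following statement by induction on $r\ge0$, simultaneously for all $d$ and all $\pi_1,\dots,\pi_d\in\mathcal P$.
\begin{quote}
($\mathrm H_r$) There is a closed null set $\mathcal N_r\supset\mathcal N_0$ with this property: if $A\notin\mathcal N_r$, and all members of a separated family converge to one point $b\in M(A,s)$ with $\#J(b)\le r$, then $m\le1+\#J(b)$.
\end{quote}
Note first a consequence of ($\mathrm H_r$). Along a subsequence, the members of any separated family converge, and by lower semicontinuity their limits lie in $M(A,s)$. Suppose $A\notin\mathcal N_r$ and all these limits satisfy $\#J\le r$. Grouping the members by their limits and using Lemma~\ref{simplex}, we get
\begin{equation}\label{group}
m\le\sum_{b\in M(A,s)}(1+\#J(b))\le d+1.
\end{equation}
In particular, ($\mathrm H_d$) implies the proposition.

\emph{Localization.} Let $A\notin\mathcal N_0$ and let all members converge to $b$. Let $S,Z,J,D,\gamma$ belong to $b$. For $j\in J$ put $\tilde\pi_j(0)=0$ and, for $\pm x>0$,
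\[
\tilde\pi_j(x)=\begin{cases}\frac12\pi_j''(b_j\pm)x^2&\text{if }\pi_j'(b_j\pm)=\gamma_j,\\ \infty&\text{otherwise.}\end{cases}
\]
Then $\tilde\pi_j\in\mathcal P$, with the single knot $0$, and $\tilde\pi_j$ is positively homogeneous of degree two. Let $\tilde f$, $\tilde M$, and $\tilde J$ refer to the tuple $(\tilde\pi_j)_{j\in J}$. Put
\[
\Gamma=\{h:\ h_Z=0,\ \tilde\pi_j(h_j)<\infty\text{ for }j\in J\}.
\]
Suppose $b_j$ is a knot and $b_{nj}^i>b_j$ for infinitely many $n$. Along these $n$ we eventually have $\pi_j'(b_{nj}^i)=(s_n^i-A_nb_n^i)_j\to\gamma_j$, so $\pi_j'(b_j+)=\gamma_j$. The same argument applies on the left. Hence $h_n^i=b_n^i-b\in\Gamma$ for large $n$.

Let $t_n^i=s_n^i-A_nb-\gamma$, which tends to $0$. For $h\in\Gamma$ in a fixed neighborhood of $0$,
\begin{equation}\label{local}
f(b+h;A_n,s_n^i)-f(b;A_n,s_n^i)=\tfrac12h'(A_n+D)h-h't_n^i+\sum_{j\in J}\tilde\pi_j(h_j).
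\end{equation}
The matrix $(A+D)_{SS}$ is positive semidefinite since $b$ is a minimizer, and it is nonsingular. So $E_n=(A_n+D)_{SS}$ is eventually positive definite with bounded inverse. For given $h_J=y$, the right-hand side of (\ref{local}) is minimized by
\begin{equation}\label{profile}
h_S=E_n^{-1}(t_{n,S}^i-A_{n,SJ}\,y).
\end{equation}
Up to a term free of $y$, the minimum is $\tilde f(y;B_n,\tilde t_n^i)$, where
\[
B_n=A_{n,JJ}-A_{n,JS}E_n^{-1}A_{n,SJ},\qquad\tilde t_n^i=t_{n,J}^i-A_{n,JS}E_n^{-1}t_{n,S}^i.
\]
Let $B=\lim B_n$. Since $h_n^i\to0$, there is $\varepsilon>0$ such that for large $n$ the vector $h_n^i$ satisfies (\ref{profile}) with $y=y_n^i:=(h_n^i)_J$, and $y_n^i$ minimizes $\tilde f(\cdot;B_n,\tilde t_n^i)$ over $|y|\le\varepsilon$. By (\ref{profile}),
\[
|b_n^i-b_n^l|=O(|y_n^i-y_n^l|+\delta_n).
\]
If $J=\emptyset$ this forces $m=1$, which proves ($\mathrm H_0$). Otherwise we have $|y_n^i-y_n^l|/\delta_n\to\infty$ and $|\tilde t_n^i-\tilde t_n^l|=O(\delta_n)$.

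By Lemma~\ref{simplex}, $b$ is isolated in $M(A,s)$. The same computation with $(A,s)$ in place of $(A_n,s_n^i)$ therefore shows that $\tilde f(y;B,0)>0$ for small $y\ne0$. By homogeneity and lower semicontinuity there is $c>0$ such that $\tilde f(y;B_n,0)\ge c|y|^2$ for all $y$ and all large $n$. Hence $\tilde f(y;B_n,\tilde t_n^i)$ exceeds its value at $0$ whenever $|y|>|\tilde t_n^i|/c$. For large $n$ we conclude that
\begin{equation}\label{global}
y_n^i\in\tilde M(B_n,\tilde t_n^i),\qquad|y_n^i|\le|\tilde t_n^i|/c.
\end{equation}

\emph{Induction step.} Assume ($\mathrm H_{r-1}$). Only finitely many data $(S,J,D,\tilde\pi)$ with $J\ne\emptyset$ can arise above. For each of them, let $\tilde{\mathcal N}_{r-1}$ be the set that ($\mathrm H_{r-1}$) provides for $\tilde\pi$. The map $A\mapsto B$ is continuous off $\mathcal S$. It is a translation in $A_{JJ}$ when the other entries of $A$ are held fixed. By Fubini's theorem, the preimage of $\tilde{\mathcal N}_{r-1}$ is null. Let $\mathcal N_r$ be the union of $\mathcal N_0$ and all these preimages. This set is closed and null.

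Now let $A\notin\mathcal N_r$, $1\le\#J\le r$, and $m\ge2$. Put $\Delta_n=|\tilde t_n^1|$. By (\ref{global}), $|y_n^1-y_n^2|=O(\Delta_n+\delta_n)$, so $\Delta_n/\delta_n\to\infty$. Along a subsequence, all $\tilde t_n^i/\Delta_n$ thus converge to one unit vector $\tilde s$. By homogeneity and (\ref{global}), the sequences
\[
y_n^i/\Delta_n\in\tilde M(B_n,\tilde t_n^i/\Delta_n)
\]
form a separated family for $\tilde\pi$, with $\delta_n/\Delta_n$ in place of $\delta_n$.

For $y\in\tilde M(B,\tilde s)$, an index $j$ lies in $\tilde J(y)$ only if $y_j=0$ and $(\tilde s-By)_j=0$. This cannot hold for all $j\in J$, because $\tilde s\ne0$. So $\#\tilde J(y)\le r-1$ for every such $y$. Since $B\notin\tilde{\mathcal N}_{r-1}$, we may apply (\ref{group}) in dimension $\#J$. It gives $m\le\#J+1$, which is ($\mathrm H_r$).
\end{proof}

\section*{References}

Amann, N. \& U. Schneider (2023): Uniform asymptotics and confidence regions based on the adaptive Lasso with partially consistent tuning. \emph{Econometric Theory} 39. arXiv:1810.02665.

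Arnal, C., Cohen-Steiner, D. \& V. Divol (2023): Critical points of the distance function to a generic submanifold. arXiv:2312.13147.

Drusvyatskiy, D., Ioffe, A.~D. \& A.~S. Lewis (2016): Generic minimizing behavior in semialgebraic optimization. \emph{SIAM Journal on Optimization} 26, 513--534.

Ewald, K. \& U. Schneider (2018): Uniformly valid confidence sets based on the Lasso. \emph{Electronic Journal of Statistics} 12, 1358--1387.

Ewald, K. \& U. Schneider (2020): On the distribution, model selection properties and uniqueness of the Lasso estimator in low and high dimensions. \emph{Electronic Journal of Statistics} 14, 944--969.

Fan, J. \& R. Li (2001): Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{Journal of the American Statistical Association} 96, 1348--1360.

Geyer, C.~J. (1994): On the asymptotics of constrained M-estimation. \emph{Annals of Statistics} 22, 1993--2010.

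Knight, K. \& W. Fu (2000): Asymptotics for lasso-type estimators. \emph{Annals of Statistics} 28, 1356--1378.

Leeb, H. \& B.~M. P\"otscher (2005): Model selection and inference: Facts and fiction. \emph{Econometric Theory} 21, 21--59.

Leeb, H. \& B.~M. P\"otscher (2006): Performance limits for estimators of the risk or distribution of shrinkage-type estimators, and some general lower risk-bound results. \emph{Econometric Theory} 22, 69--97.

P\"otscher, B.~M. \& H. Leeb (2009): On the distribution of penalized maximum likelihood estimators: The LASSO, SCAD, and thresholding. \emph{Journal of Multivariate Analysis} 100, 2065--2082. arXiv:0711.0660.

P\"otscher, B.~M. \& U. Schneider (2010): Confidence sets based on penalized maximum likelihood estimators in Gaussian regression. \emph{Electronic Journal of Statistics} 4, 334--360.

P\"otscher, B.~M. \& U. Schneider (2011): Distributional results for thresholding estimators in high-dimensional Gaussian regression models. \emph{Electronic Journal of Statistics} 5, 1876--1934.

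Rockafellar, R.~T. \& R.~J.-B. Wets (1998): \emph{Variational Analysis}. Springer.

van den Dries, L. (1998): \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

Xu, X. \& S.~M.~S. Lee (forthcoming): Nonconvex penalised regression and post-selection least squares estimation under high dimensions: A local asymptotic perspective. \emph{Statistica Sinica}, doi:10.5705/ss.202024.0412.

Yomdin, Y. (1981): On the local structure of a generic central set. \emph{Compositio Mathematica} 43, 225--238.

Zhang, C.-H. (2010): Nearly unbiased variable selection under minimax concave penalty. \emph{Annals of Statistics} 38, 894--942.

Zhang, C.-H. \& T. Zhang (2012): A general theory of concave regularization for high-dimensional sparse estimation problems. \emph{Statistical Science} 27, 576--593.

\end{document}
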